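\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{nota}{Notation}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title[On the Dubouloz--Ghosh families]{An elementary treatment of the Dubouloz--Ghosh families of $\mathbb{A}^1$-contractible affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Ghosh exhibited, in characteristic zero, families of smooth affine $\A^1$-contractible varieties which differ from affine space and from one another, although their cylinders are isomorphic. We give a short proof of their theorem which assumes nothing about Koras--Russell threefolds. Contractibility follows from Nisnevich excision and a computation with $2\times 2$ matrices, and the members of a family are told apart by comparing two Euler derivations.
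\end{abstract}
\maketitle

\section*{Introduction}

A smooth variety over a field $k$ is called $\A^1$-contractible if it is isomorphic to the point in the Morel--Voevodsky homotopy category $\mathbf{H}(k)$ \cite{MV}. Affine spaces have this property, and so does every variety whose $\A^1$-cylinder is an affine space. The search for other examples is therefore tied both to the problem of recognizing $\A^n_k$ and to the Zariski Cancellation Problem.

\smallskip

In characteristic zero, there are no other affine examples of dimension at most two \cite{CR}. Quasi-affine ones of dimension at least four were found by Asok and Doran \cite{AD}. Dubouloz and Fasel \cite{DF} then proved the $\A^1$-contractibility of the Koras--Russell threefolds of the first kind. These include the cubic $x^2y+z^2+t^3+x=0$, which Makar-Limanov \cite{ML} had distinguished from $\A^3$. Dubouloz and Ghosh \cite{DG} passed to higher dimensions with the following result.

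\medskip

\noindent{\bf Theorem} (Dubouloz--Ghosh){\bf .}
Fix a field $k$ of characteristic zero and integers $m\geq 0$ and $n\geq 4$. Put $u=x_0\cdots x_m$ and $S=\Spec(k[a_2,\ldots,a_{n-2}])$, and consider the hypersurface $\mathcal{X}\subset S\times\Spec(k[x_0,\ldots,x_m,y,z,t])$ given by
$$u^ny+z^2+t^3+x_0\Big(1+u+\sum_{i=2}^{n-2}a_iu^i\Big)=0.$$
\begin{itemize}
\item[1.] For every point $s$ of the scheme $S$, the fiber $\mathcal{X}_s$ is a smooth affine $\kappa(s)$-variety of dimension $m+3$ which is $\A^1$-contractible and is not isomorphic to $\A^{m+3}_{\kappa(s)}$.
\item[2.] For distinct $s,s'\in S(k)$, one has $\mathcal{X}_s\not\cong\mathcal{X}_{s'}$ and $\mathcal{X}_s\times\A^1_k\cong\mathcal{X}_{s'}\times\A^1_k$.
\end{itemize}

\medskip

Further $\A^1$-contractible varieties, defined by different equations, have since come from counterexamples to Zariski cancellation in dimension at least four \cite{OAI,ADWW}. Those are contractible because their cylinders are affine spaces, a property which remains undecided even for the cubic above.

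The proof in \cite{DG} draws on three bodies of earlier work. It takes the Derksen and Makar-Limanov invariants and the shape of isomorphisms from \cite{Gu,GG}. It separates the fibers by reduction to the classification of threefolds in \cite{DMP2}. Finally, it proves contractibility by an induction on $m$ which uses homotopy purity and starts from the main theorem of \cite{DF}. That theorem in turn requires a quotient in the category of algebraic spaces, Morel's determination of the endomorphisms of $\A^2\setminus\{0\}$ in $\mathbf{H}(k)$, and a computation in Milnor--Witt $K$-theory. The later extensions \cite{Mad,CMR} keep the strategy of \cite{DF}.

\smallskip

The proof given here uses none of these results. Apart from standard algebra, it needs only the formal properties of $\mathbf{H}(k)$ listed at the beginning of Section 2. We write down an explicit $\A^1$-weak equivalence from $\A^{m+3}$ to the basic hypersurface. As in \cite{DF}, everything comes down to a self-map of $\A^2\setminus\{0\}$ in $\mathbf{H}(k)$. Here this map is represented by an explicit unimodular row, which can be deformed by hand. As for the parameters $a_i$, we recover them in one step from a first order differential equation.

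Section 1 deals with isomorphisms between the varieties and between their cylinders. Section 2 proves contractibility and ends with the deduction of the Theorem. We treat the whole class of hypersurfaces studied in \cite{DG}, since this takes no extra work.

\section{Isomorphism classes and cylinders}

Throughout, $k$ is an arbitrary field of characteristic zero.

\begin{nota}
Let $q,r\geq2$ be coprime, let $m\geq0$ and let $n_0,\ldots,n_m\geq 2$. In the rings $A=k[x_0,\ldots,x_m]$ and $B=A[z,t]$, consider the elements
$$u=x_0\cdots x_m,\qquad d=x_0^{n_0}\cdots x_m^{n_m},\qquad f=z^q+t^r.$$
Let $N=\max(n_0-1,n_1,\ldots,n_m)$, the least integer such that $d$ divides $x_0u^N$. For $p\in k[u]$ with $p(0)\neq0$, set
$$R_p=B[y]/(dy+f+x_0p),\qquad X_p=\Spec(R_p),\qquad J_p=(d,\,f+x_0p)\subset B.$$
\end{nota}

The polynomial $dy+f+x_0p$ is irreducible, being linear in $y$ with coprime coefficients. Its $y$-derivative vanishes only where $u=0$, and there its $x_0$-derivative equals $p(0)$. So $X_p$ is a smooth affine variety of dimension $m+3$. Solving for $y$, and reducing modulo $d$, we obtain respectively
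\begin{equation}\label{eq:modif}
B\subsetneq R_p=B[J_p/d]\subset B[u^{-1}]\qquad\text{and}\qquad B\cap dR_p=J_p.
\end{equation}

\subsection{Locally nilpotent derivations}

Let $\delta$ be a locally nilpotent derivation of a $k$-domain. By the Leibniz rule, the function $\deg_\delta(a)=\max\{l:\delta^la\neq0\}$ is additive on products of nonzero elements. This has two familiar consequences:
\begin{itemize}
\item[(D1)] Every divisor of a nonzero element of $\ker\delta$ lies in $\ker\delta$.
\item[(D2)] If $a\mid\delta b$ and $b\mid\delta a$, then $\delta a=0$ or $\delta b=0$. In particular, $a\mid \delta a$ implies $\delta a=0$.
\end{itemize}

Following Makar-Limanov and Derksen \cite{ML,De}, we degenerate $R_p$ to a graded ring. Let $\Gamma=\Z^{m+2}$, with basis $\epsilon_0,\ldots,\epsilon_m,\epsilon$, and grade $B[u^{-1}]$ by
$$|x_i|=\epsilon_i,\qquad |z|=r\epsilon,\qquad |t|=q\epsilon.$$
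Then $\bar y=-f/d$ is homogeneous of degree $qr\epsilon-\sum n_i\epsilon_i$, and $\bar R=B[\bar y]\cong B[y]/(dy+f)$ is a graded subring. Homogeneous locally nilpotent derivations of such trinomial rings are classified in \cite{GZ}. The one fact we need follows directly by reducing degrees modulo the exponents, in the spirit of \cite{DFM}.

\begin{lem}\label{lem:homog}
If $\delta$ is a nonzero homogeneous locally nilpotent derivation of $\bar R$, then $\delta\bar y\neq0$.
\end{lem}

\begin{proof}
For $v\in\{x_0,\ldots,x_m,z,t\}$, define a homomorphism $\chi_v$ from $\Gamma$ to a cyclic group: $\chi_{x_i}$ is the $\epsilon_i$-coordinate modulo $n_i$, while $\chi_z$ and $\chi_t$ are the $\epsilon$-coordinate modulo $q$ and modulo $r$. Among the generators $x_0,\ldots,x_m,\bar y,z,t$, only $v$ has its degree outside $\ker\chi_v$. So $v$ divides every homogeneous element of $\bar R$ whose degree is outside $\ker\chi_v$.

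Suppose that $\delta v\neq0$. Then $v\nmid\delta v$ by (D2), so that $\chi_v(|\delta|)=-\chi_v(|v|)\neq0$. Hence $v\mid\delta v'$ for every other generator $v'$. By (D2) again, there is at most one $v\in\{x_0,\ldots,x_m,z,t\}$ with $\delta v\neq 0$. If $\delta\bar y$ were zero, there would be exactly one. Applying $\delta$ to $d\bar y+z^q+t^r=0$ would then show that $\delta v$ is annihilated by a nonzero monomial, which is impossible in a domain.
\end{proof}

\begin{prop}\label{prop:lnd}
As $\partial$ runs through the nonzero locally nilpotent derivations of $R_p$, the kernels $\ker\partial$ generate the subalgebra $B$, and the sets $\partial(B)$ generate the ideal $dB$ of $B$. In particular, $X_p\not\cong\A^{m+3}_k$.
\end{prop}

\begin{proof}
The locally nilpotent derivations $d\,\partial_z$ and $d\,\partial_t$ of $B[u^{-1}]$ preserve $R_p$. For the first assertion, it thus suffices to show that every $\partial$ satisfies $\ker\partial\subset B$ and $\partial(B)\subset dB$.

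Fix $j\in\{0,\ldots,m\}$, and order $\Gamma$ lexicographically, with the $\epsilon_j$-coordinate first and the $\epsilon$-coordinate last. Write $\bar a$ for the lowest homogeneous component of a nonzero $a\in B[u^{-1}]$. For $y=-(f+x_0p)/d$, this is the element $\bar y$ above. The $x_j$-adic valuation $\nu(a)$ is the $\epsilon_j$-coordinate of $|\bar a|$.

The monomials in $x_0,\ldots,x_m,y,z,t$ of degree $<q$ in $z$ form a basis of $R_p$. Their lowest components form the analogous basis of $\bar R$, and so cannot cancel in a linear combination. Hence the elements $\bar a$, for $a\in R_p\setminus\{0\}$, lie in $\bar R$ and span it. The extension of $\partial$ to $B[u^{-1}]=R_p[u^{-1}]$ is a finite sum of homogeneous derivations. Let $\delta$ be the lowest one. Since $\delta\bar a$ is always either $0$ or $\overline{\partial a}$, the derivation $\delta$ preserves $\bar R$ and is locally nilpotent on it. It is nonzero on $\bar R\supset B$, so $\delta\bar y\neq0$ by Lemma \ref{lem:homog}.

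Now every homogeneous element of $\bar R$ with $\nu<0$ is divisible by $\bar y$. We use this twice. If $a\in R_p\setminus\{0\}$ and $\partial a=0$, then $\delta\bar a=0$, so $\bar y\nmid\bar a$ by (D1), and therefore $\nu(a)\geq0$. Next, $\bar y\nmid\delta\bar y$ by (D2), so $\nu(\delta\bar y)\geq0$. As $\nu(\bar y)=-n_j$, the $\epsilon_j$-coordinate of $|\delta|$ is at least $n_j$, and therefore $\nu(\partial a)\geq\nu(a)+n_j$ for all $a$. Since $j$ was arbitrary, both inclusions follow.

Finally, $B\neq R_p$, whereas a polynomial ring in $m+3$ variables is generated by the kernels of its partial derivatives.
\end{proof}

\subsection{Isomorphism classes}

As in the work of Dubouloz, Moser-Jauslin and Poloni on threefolds \cite{DMP1,DMP2}, we study isomorphisms through the ideals $J_p$ and the Hamiltonian derivation
$$\Delta=qz^{q-1}\partial_t-rt^{r-1}\partial_z$$
of $f$. We will not have to determine the isomorphisms, only to transport one derivation along them.

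\begin{lem}\label{lem:ham}
If $a\in A$ and $a\equiv\Delta g \pmod{J_p}$ for some $g\in B$, then $a\in dA$.
\end{lem}

\begin{proof}
The derivation $\Delta$ descends to $B/J_p=\bigoplus_{i=0}^{q-1}z^i\,(A/dA)[t]$. If $g=\sum z^ig_i(t)$ in this decomposition, then comparing the components of index $0$ gives
$$a=-q(t^r+x_0p)\,g_1'(t)-rt^{r-1}g_1(t)\quad\text{in }(A/dA)[t].$$
If $g_1$ were nonzero, with leading term $ct^l$, then the right side would have the nonconstant leading term $-(ql+r)c\,t^{l+r-1}$. So $g_1=0$, and $a=0$ in $A/dA$.
\end{proof}

\begin{prop}\label{prop:iso}
If $X_{p_1}\cong X_{p_2}$, then $p_2(u)\equiv\mu\,p_1(\lambda u)\pmod{u^N}$ for some $\lambda,\mu\in k^*$.
\end{prop}

\begin{proof}
Let $\varphi:R_{p_1}\to R_{p_2}$ be an isomorphism of $k$-algebras. By Proposition \ref{prop:lnd}, $\varphi(B)=B$ and $\varphi(d)\in k^*d$. So $\varphi$ permutes the $x_i$ up to scalars, say $\varphi(u)=\lambda u$ and $\varphi(x_0)=cx_j$. Put $\tilde z=\varphi(z)$, $\tilde t=\varphi(t)$ and $\tilde p(u)=p_1(\lambda u)$. Then $B=A[\tilde z,\tilde t\,]$, and \eqref{eq:modif} gives
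$$J_{p_2}=\varphi(J_{p_1})=(d,\tilde F),\qquad\text{where }\tilde F=\tilde z^q+\tilde t^r+cx_j\tilde p.$$
Let $\eta=1$ if $j=0$ and $\eta=0$ otherwise. Choose $\ell\in k[u]$ congruent modulo $u^{N+1}$ to the power series $\eta+u\tilde p'/\tilde p$. Consider the Euler derivation
$$\theta=x_0\partial_{x_0}+\ell\cdot\Big(\frac zq\,\partial_z+\frac tr\,\partial_t\Big)$$
of $B$, and let $\tilde\theta$ be given by the same formula in the coordinates $x_0,\ldots,x_m,\tilde z,\tilde t$. We have $\tilde\theta (d)=n_0d$ and, by the choice of $\ell$, $\tilde\theta(\tilde F)\equiv\ell\tilde F\pmod d$. Hence $\tilde\theta$ preserves $J_{p_2}$.

The divergence of a derivation of $B$ is the same in all polynomial coordinate systems, since coordinate changes have constant Jacobian. Both $\theta$ and $\tilde\theta$ have divergence $1+\ell/q+\ell/r$, and they agree on $A$. So $\theta-\tilde\theta$ is an $A$-derivation of $A[z,t]$ of divergence zero, that is, $\theta-\tilde\theta=(\partial_tg)\partial_z-(\partial_zg)\partial_t$ for some $g\in B$. Modulo $J_{p_2}$ we find
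$$\Delta g=(\theta-\tilde\theta)(f+x_0p_2)\equiv\theta(f+x_0p_2)=\ell f+x_0(p_2+up_2')\equiv x_0(p_2+up_2'-\ell p_2).$$
By Lemma \ref{lem:ham}, $d$ divides the last expression. By the definition of $N$, this means that
$$1+up_2'/p_2\equiv\ell\equiv\eta+u\tilde p'/\tilde p\pmod{u^N}.$$
Thus $\eta=1$ and $u\,(p_2/\tilde p)'\equiv0\pmod{u^N}$, so $p_2/\tilde p$ is constant modulo $u^N$.
\end{proof}

\subsection{Cylinders}

The next argument is that of \cite{DMP2,DF,DG}, with a quicker choice of the matrix.

\begin{prop}\label{prop:cyl}
For every $p$, the varieties $X_p\times\A^1_k$ and $X_1\times\A^1_k$ are isomorphic.
\end{prop}

\begin{proof}
After rescaling $x_0$ and $y$, we may assume that $p(0)=1$. Then $p=g^{qr}$ for a unit $g$ of the local ring $k[u]/(u^{N+1})$. Over this ring, $\mathrm{diag}(g^r,g^q,g^{-q-r})$ is a product of elementary matrices, so it lifts to $\SL_3(k[u])$. Such a lift defines an $A$-automorphism $\psi$ of $B[w]=A[z,t,w]$ with $\psi(f+x_0p)\equiv p\cdot(f+x_0)\pmod d$. As $p$ is a unit modulo $d$, we get $\psi(J_pB[w])=J_1B[w]$. By \eqref{eq:modif}, the extension of $\psi$ to $B[u^{-1}][w]$ maps $R_p[w]$ onto $R_1[w]$.
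\end{proof}

\section{Contractibility}

We say \emph{equivalence} for $\A^1$-weak equivalence, and use the following formal properties.
\begin{itemize}
\item[(H1)] Equivalences satisfy the two-out-of-three rule. They are stable under $\A^1$-homotopy, under product with a smooth variety, and under pushout along a monomorphism of Nisnevich sheaves. Zariski locally trivial affine space bundles are equivalences \cite[\S\S2.2, 2.3, 3.2]{MV}.
\item[(H2)] Let $V\to X$ be an \'etale morphism of smooth $k$-schemes which is an isomorphism over a closed subscheme $Z\subset X$. Then, as a Nisnevich sheaf, $X$ is the pushout of $V$ and $X\setminus Z$ along $V\times_X(X\setminus Z)$ \cite[\S3.1, Lemma 1.6]{MV}.
\end{itemize}

\begin{lem}\label{lem:glue}
Let $\phi:Y\to X$ be a morphism of smooth varieties of the same dimension, and let $Z\subset X$ be a closed subscheme with scheme-theoretic preimage $Z'$. If $Z'\to Z$ is an isomorphism and $Y\setminus Z'\to X\setminus Z$ is an equivalence, then $\phi$ is an equivalence.
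\end{lem}

\begin{proof}
Along $Z'$, the morphism $\phi$ is unramified. Since $X$ and $Y$ are smooth of the same dimension, it is \'etale on an open neighborhood $V$ of $Z'$. In the diagram
$$
\begin{tikzcd}
V\setminus Z' \arrow[r] \arrow[d] & Y\setminus Z' \arrow[r] \arrow[d] & X\setminus Z \arrow[d]\\
V \arrow[r] & Y \arrow[r,"\phi"] & X
\end{tikzcd}
$$
the left square and the outer rectangle are pushouts by (H2). Hence so is the right square, and (H1) applies.
\end{proof}

Let $Q=\Spec(O)$ be a smooth affine variety. Morphisms $Q\to\A^2\setminus\{0\}$ are the unimodular rows $(\alpha,\beta)$ over $O$, that is, the first rows of matrices in $\SL_2(O)$. The matrices $M(1)$, where $M\in\SL_2(O[\tau])$ and $M(0)=I$, form a normal subgroup of $\SL_2(O)$ containing the elementary matrices. Let $G$ be the quotient group, and let $[\alpha,\beta]\in G$ be the class of a matrix with first row $(\alpha,\beta)$. This is well defined, as two such matrices differ by an elementary factor. Two rows have the same class exactly when they are the values at $\tau=0$ and $\tau=1$ of a unimodular row over $O[\tau]$, that is, when they are $\A^1$-homotopic.

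The following rules are homotopical versions of classical identities for Mennicke symbols \cite{BMS}. Multiplicativity with respect to squares in $\SL_2$ is an idea of Vaserstein \cite{Va}, see also \cite{Mo}.

\begin{lem}\label{lem:rows}
Let $(\alpha,\beta)$ and $(\alpha,\gamma)$ be unimodular rows over $O$, with $\gamma\neq0$.
\begin{itemize}
\item[(a)] The class $[\alpha,\beta]$ does not change if one adds to one entry an element of the radical of the ideal generated by the other. Moreover, $[\alpha,\beta]=[\beta,-\alpha]$.
\item[(b)] $[\alpha^i,\beta]=[\alpha,\beta^i]$ for all $i\geq1$.
\item[(c)] $[\alpha,\beta\gamma^2]=[\alpha,\beta]\,[\alpha,\gamma^2]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Adding $\tau$ times the given element provides a homotopy. The matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ is a product of elementary matrices, so it equals $W(1)$ for some $W\in\SL_2(O[\tau])$ with $W(0)=I$. The row $(\alpha,\beta)W$ joins $(\alpha,\beta)$ to $(\beta,-\alpha)$.

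(b) By (a), $[\alpha^i,\beta]=[\alpha^i,\beta-\alpha]=[\beta^i,\beta-\alpha]=[\beta^i,-\alpha]=[\alpha,\beta^i]$.

(c) We first show that
\begin{equation}\label{eq:square}
[\alpha,\beta\gamma^2]=[\alpha,\beta]\qquad\text{whenever }\alpha\equiv1\pmod\gamma.
\end{equation}
Since $(\alpha,\beta\gamma^2)$ is unimodular, there is a matrix $M=\left(\begin{smallmatrix}\alpha&\beta\gamma\\ \mu\gamma&\nu\end{smallmatrix}\right)$ in $\SL_2(O)$, and $M\equiv I\pmod\gamma$. The matrix $D=W\,\mathrm{diag}(\gamma,1)\,W^{-1}$ has determinant $\gamma$, so $DMD^{-1}=I+D(M-I)D^{-1}$ lies in $\SL_2(O[\tau])$. As $D(0)=\mathrm{diag}(\gamma,1)$ and $D(1)=\mathrm{diag}(1,\gamma)$, its first row joins $(\alpha,\beta\gamma^2)$ to $(\alpha,\beta)$. This proves \eqref{eq:square}.

In the general case, we may change $\beta$ modulo $\alpha$ by (a). Since $\alpha$ and $\gamma$ are comaximal, we may thus assume that $\gamma\mid\beta$. Choose $C=\left(\begin{smallmatrix}\alpha&\gamma^2\\ \mu&\nu\end{smallmatrix}\right)\in\SL_2(O)$. Then
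$$(\alpha+\alpha\beta,\ \beta\gamma^2)=(\alpha\nu+\beta,\ -\alpha\gamma^2)\,C.$$
The row on the left has class $[\alpha,\beta\gamma^2]$ by (a), because $\beta\gamma^2$ divides $\beta^3$. On the right, $\alpha\nu+\beta\equiv1\pmod\gamma$, so \eqref{eq:square} and (a) give
$$[\alpha\nu+\beta,-\alpha\gamma^2]=[\alpha\nu+\beta,-\alpha]=[\beta,-\alpha]=[\alpha,\beta].$$
Since $C$ has class $[\alpha,\gamma^2]$, the result follows.
\end{proof}

In the next proof, the product decomposition over the torus in Step 1 is borrowed from \cite{DG}. The idea of removing a line from the threefold and comparing what remains with a punctured plane comes from \cite{DF}.

\begin{prop}\label{prop:contr}
For every $p$, the variety $X_p$ is $\A^1$-contractible.
\end{prop}

\begin{proof}
By Proposition \ref{prop:cyl}, we may assume that $p=1$. Put $e=d/x_0$, which is a multiple of $u$, and consider the two hypersurfaces
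$$X=X_1=\{x_0(1+ey)+f=0\}\qquad\text{and}\qquad Y=\{x_0+f=0\}\cong\A^{m+3}$$
of $\A^{m+4}$. With $\lambda=1+ey$, define
$$\phi(x_0,\ldots,x_m,y,z,t)=\big(x_0,\ldots,x_m,\ (1+\lambda+\cdots+\lambda^{qr-1})y,\ \lambda^rz,\ \lambda^qt\big).$$
Then $\phi^*(1+ey)=\lambda^{qr}$ and $\phi^*f=\lambda^{qr}f$, so $\phi$ maps $Y$ to $X$. We show that $\phi:Y\to X$ is an equivalence.

\smallskip
\emph{Step 1: reduction to a threefold minus a line.} Modulo $u$, the equations of $X$ and $Y$ coincide, and $\phi$ merely multiplies $y$ by $qr$. So $\phi$ is an isomorphism over the subscheme $\{u=0\}$, and in particular over the reduced subscheme
$$Z=\{x_1\cdots x_m=0\}\cup\{x_0=t=0\},$$
where the first set is empty if $m=0$. By Lemma \ref{lem:glue}, it suffices to show that $\phi$ is an equivalence over $X\setminus Z$. There we can take $x_1^{n_1}\cdots x_m^{n_m}y$ as a coordinate in place of $y$, in the source and in the target. This identifies $\phi$ with the product of the identity of $(\A^1\setminus\{0\})^m$ and the corresponding morphism for $m=0$.

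So let $m=0$, write $x=x_0$, and let $X^\circ\subset X$ and $Y^\circ\subset Y$ be the complements of $\{x=t=0\}$. The equation $y=0$ cuts out the same surface $H$ in both, and $(z,t)$ identifies $H$ with $\A^2\setminus\{0\}$. Since $Y^\circ=H\times\A^1$ and $\phi$ is the identity on $H$, it remains to show that the inclusion $H\to X^\circ$ is an equivalence. The affine varieties
$$E=\{ax+bt=1\}\subset X\times\Spec(k[a,b])\qquad\text{and}\qquad Q=E\cap\{y=0\}$$
are Zariski locally trivial $\A^1$-bundles over $X^\circ$ and $H$. We are thus reduced to proving that the inclusion $Q\to E$ is an equivalence.

\smallskip
\emph{Step 2: the homotopy type of $E$.} Exchanging $(z,q)$ and $(t,r)$ at the outset if necessary, we may assume that $r$ is odd. Then there are positive integers $i,j$ with $ir-jq=1$ and $j$ even, and $i$ is necessarily odd. The function $s=z^it^{-j}$ maps the curve $\{f=0,\ t\neq0\}$ isomorphically onto $\A^1\setminus\{0\}$, with inverse $(z,t)=(s^r,-s^q)$. The subscheme $\{x=0\}$ of $E$ is the product of this curve with $\Spec(k[y,a])$, and $b=t^{-1}$ on it. Therefore
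$$\rho=\big((-x,\,z^ib^j),\,y,\,a\big):E\longrightarrow(\A^2\setminus\{0\})\times\A^2$$
is a well defined morphism of smooth fourfolds, and it is an isomorphism over the zero scheme of the first coordinate. Over the complement, it is a morphism
$$\Spec(k[x^{\pm1},z,t,b])\longrightarrow(\A^1\setminus\{0\})\times\A^3$$
between trivial $\A^3$-bundles over $\A^1\setminus\{0\}$, hence an equivalence. By Lemma \ref{lem:glue}, $\rho$ is an equivalence, and so is $(-x,z^ib^j):E\to\A^2\setminus\{0\}$. Since $-x=f$ on $Q$, we only have to show that the row $(f,z^ib^j):Q\to\A^2\setminus\{0\}$ is an equivalence.

\smallskip
\emph{Step 3: deformation of the row.} On $Q$ we have $bt\equiv1\pmod f$, and $t^j$ is a square. Lemma \ref{lem:rows} gives
\begin{align*}
[f,z^ib^j]\,[f,t^j]&=[f,z^i(bt)^j]&&\text{by (c)}\\
&=[f,z^i]=[t^r,z^i]=[z^i,-t^r]&&\text{by (a)}\\
&=[z,-t^{ir}]=[z,-t]\,[z,t^{jq}]&&\text{by (b) and (c)}\\
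&=[z,-t]\,[z^q,t^j]=[z,-t]\,[f,t^j]&&\text{by (b) and (a).}
\end{align*}
Cancelling $[f,t^j]$ in the group $G$, we see that $(f,z^ib^j)$ is $\A^1$-homotopic to $(z,-t)$. The latter is the $\A^1$-bundle $Q\to H$ followed by an isomorphism $H\cong\A^2\setminus\{0\}$, so it is an equivalence.
\end{proof}

It remains to specialize to the family of the introduction.

\begin{ex}[Proof of the Theorem]
Take $(q,r)=(2,3)$ and $n_0=\cdots=n_m=n\geq4$, so that $d=u^n$ and $N\geq n-1$. For a point $s\in S$, the fiber $\mathcal{X}_s$ is the variety $X_{p_s}$ over the field $\kappa(s)$, where
$$p_s=1+u+\sum_{i=2}^{n-2}a_i(s)u^i.$$
It is smooth and affine of dimension $m+3$, and Propositions \ref{prop:lnd} and \ref{prop:contr}, applied over $\kappa(s)$, give the first assertion.

Let now $s,s'\in S(k)$. The cylinders over $\mathcal{X}_s$ and $\mathcal{X}_{s'}$ are isomorphic by Proposition \ref{prop:cyl}. If $\mathcal{X}_s\cong\mathcal{X}_{s'}$, then Proposition \ref{prop:iso} gives $p_{s'}(u)=\mu p_s(\lambda u)$, because both sides have degree less than $N$. The coefficients of $1$ and $u$ force $\mu=\lambda=1$, and so $s=s'$. This proves the second assertion.\qed
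\end{ex}

\end{document}
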